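\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tol}{\mathfrak{c}}
\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euD}{\mathfrak D}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euM}{\mathfrak M}
\newcommand{\eub}{\mathfrak b}
\newcommand{\eua}{\mathfrak a}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\be}{\mathbf e}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title[Scaffolds of low precision]{Scaffolds of low precision and integral Galois module structure}
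\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a totally ramified extension of local fields of degree $p^n$, with an $A$-scaffold. Byott, Childs and Elder gave a numerical criterion for an ideal $\euP_L^h$ to be free over its associated order, provided that the scaffold has precision at least $p^n+\ell$, where $\ell<p^n$ is an integer attached to the ideal. We prove the criterion at precision $\ell+1$, for every algebra $A$, and show that this bound is sharp for every $\ell\geq3$. For their count of generators the sharp bound is $2\ell-1$. For the valuation ring of an abelian extension of degree $p^n\geq p^2$ with a Galois scaffold, we prove the criterion with no hypothesis on the precision, in either characteristic. Miyata's theorem on cyclic Kummer extensions of these degrees is a special case.
\end{abstract}

\maketitle

\section{Introduction}

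Let $K$ be a local field of residue characteristic $p$, and let $L/K$ be a totally ramified extension of degree $p^n$. Denote the valuation rings by $\euO_K$, $\euO_L$ and the maximal ideal of $\euO_L$ by $\euP_L$. Suppose that a $K$-algebra $A$ of dimension $p^n$ acts on $L$, the classical example being the group algebra of a Galois group. A basic problem is to decide whether $\euP_L^h$ is free over its associated order
$$\euA=\{\alpha\in A:\alpha\cdot\euP_L^h\subseteq\euP_L^h\}.$$

Byott, Childs and Elder \cite{BCE} approach this problem through $A$-scaffolds. A scaffold prescribes the action of generators $\Psi_1,\ldots,\Psi_n$ of $A$, up to errors controlled by an integer $\tol\geq1$, its precision. From $h$ and the shift parameters of the scaffold one computes an integer $b$, with $0\leq b-h<p^n$, and two functions $d$ and $w$. Their main result \cite[Theorem 3.1]{BCE} says that the equality $w=d$ implies freeness if $\tol\geq b-h$, and is equivalent to freeness if $\tol\geq p^n+b-h$. Under the second hypothesis they also show that $\euA$ is local and count the generators of $\euP_L^h$ \cite[Theorem 3.6]{BCE}.

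Our aim is to find out how much precision these results need. We prove that $\euA$ is local, and that freeness is equivalent to $w=d$, as soon as
$$\tol>b-h.$$
Equality may be allowed for all but at most $n(p-1)$ of the $p^n$ classes of ideals. The count of generators holds if also $\tol\geq2(b-h)-1$. For each value $b-h\geq3$, both bounds are best possible. In the classical case of the valuation ring of an abelian extension with $n\geq2$, we remove the hypothesis on $\tol$ altogether.

The idea can be described informally. At precision $p^n+b-h$ the error terms vanish modulo the maximal ideal of $\euO_K$. At lower precision they survive, and may create idempotents in $\euA$. We therefore give each $\Psi_i$ an extra real weight, as large as the error terms permit. If some monomial in $\euA$ other than $1$ failed to have positive weight, then a chip-firing process on its exponents would lead to an element of $\euP_L^h$ of valuation at most $b-\tol$. For abelian extensions there is a further constraint: the dominant error term must act as a derivation, and this determines its valuation modulo $p^n$.

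We next describe the closest earlier work. In degree $p$, valuation rings were treated by F.~Bertrandias, J.-P.~Bertrandias and Ferton \cite{BF,BBF}, and generators were counted in characteristic $p$ by de Smit and Thomas \cite{dST}. Gil-Mu\~noz \cite{GM} has recently settled freeness for all ideals in degree $p$ extensions of $p$-adic fields, including those outside the range of \cite{BCE}. In higher degree, Byott and Elder \cite{BE2} obtained the criterion at low precision for the valuation rings of certain cyclic extensions of degree $p^2$ in characteristic $p$, using exact relations among the $\Psi_i$. Keating \cite{Ke} showed that the extensions with a Galois scaffold of some precision are the semistable extensions of Bondarko \cite{Bo}. For these, Bondarko gave sufficient conditions for freeness, and proved them necessary in some stable cases (see \cite[\S3]{Ke}). Theorem \ref{abelian} below decides freeness of $\euO_L$ for every abelian semistable extension with $n\geq2$. We do not know whether it holds for all nonabelian ones.

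The residue field $\kappa$ of $K$ is assumed perfect only when we discuss Galois scaffolds.

\subsection{Outline of the paper}
In \S\ref{sec-scaffold} we recall the definitions and translate the problem into one about a filtration on $A$. Theorems \ref{main} and \ref{gens}, on arbitrary $A$-scaffolds, are proved in \S\ref{sec-main}. Abelian extensions are treated in \S\ref{sec-galois}, with one numerical lemma postponed to the Appendix. The examples in \S\ref{sec-sharp} show that our bounds are sharp.

\section{$A$-scaffolds and monomials}\label{sec-scaffold}

Put $N=p^n$ and $\bS=\{0,\ldots,N-1\}$, and fix uniformizers $\pi$ of $K$ and $\pi_L$ of $L$. We write $s\in\bS$ in base $p$ as $s=\sum_{i=1}^ns_ip^{n-i}$, and write $s\preceq t$ if $s_i\leq t_i$ for all $i$. Given integers $b_1,\ldots,b_n$ prime to $p$, put $\beta_i=p^{n-i}b_i$ and $\eub(s)=\sum s_i\beta_i$. The $\eub(s)$ are distinct modulo $N$. For $t\in\bZ$, define $\eua(t)\in\bS$ by $\eub(\eua(t))\equiv-t\pmod N$.

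\begin{definition}[{\cite[Definitions 2.3, 2.6]{BCE}}]
An \emph{$A$-scaffold} on $L$ of precision $\tol\geq1$, with shift parameters $b_i$, consists of the following data.
\begin{itemize}
\item[(i)] Elements $\lambda_t\in L$ ($t\in\bZ$) with $v_L(\lambda_t)=t$ and $\lambda_{t+N}/\lambda_t\in K$.
\item[(ii)] Elements $\Psi_1,\ldots,\Psi_n\in A$ with $\Psi_i\cdot1=0$ such that, modulo $\euP_L^{t+\beta_i+\tol}$, the element $\Psi_i\cdot\lambda_t$ lies in $\euO_K^\times\lambda_{t+\beta_i}$ if $\eua(t)_i\geq1$, and is $0$ if $\eua(t)_i=0$.
\end{itemize}
It is a \emph{Galois scaffold} if $L/K$ is Galois with group $G$, $A=K[G]$, $\kappa$ is perfect, and $b_1\leq\cdots\leq b_n$ are the lower ramification breaks.
\end{definition}

A scaffold also has every smaller positive precision, so we always take $\tol$ finite. Let $\Psi$ be a product, in any order, of $s_i\geq0$ factors $\Psi_i$ for each $i$, and put $m=\sum s_i\beta_i$. By induction, modulo $\euP_L^{t+m+\tol}$ we have
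\begin{equation}\label{action}
\Psi\cdot\lambda_t\equiv\begin{cases}u\lambda_{t+m}\text{ for some }u\in\euO_K^\times&\text{if }s_i\leq\eua(t)_i\text{ for all }i,\\0&\text{otherwise.}\end{cases}
\end{equation}

Fix $h\in\bZ$. Let $b$ be the integer with $\eua(b)=N-1$ and $h\leq b<h+N$, and put
$$\ell=b-h,\qquad d(s)=\left\lfloor\frac{\eub(s)+\ell}{N}\right\rfloor,\qquad w(s)=\min_{u\succeq s}\bigl(d(u)-d(u-s)\bigr)$$
for $s\in\bS$. The elements $\Psi^{(s)}=\Psi_n^{s_n}\cdots\Psi_1^{s_1}$ ($s\in\bS$) form a basis of $A$, and $L$ is free over $A$ on $\lambda_b$ \cite[Proposition 2.12]{BCE}. Thus $\varepsilon(\alpha)=\alpha\cdot1$ defines an algebra homomorphism $A\to K$. We denote its kernel by $A^+$.

By a \emph{point} we mean an element $x=(x_0;x_1,\ldots,x_n)$ of $\bZ^{n+1}$. Let $\be_0,\ldots,\be_n$ be the standard basis, and put
$$\deg x=Nx_0+\sum_{i=1}^nx_i\beta_i,\qquad\underline x=\sum_{i=1}^nx_ip^{n-i}.$$
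Call $x$ \emph{reduced} if $0\leq x_i<p$ for $1\leq i\leq n$, and then write $[x]=\pi^{x_0}\Psi^{(\underline x)}$. There is exactly one reduced point of each degree. Every $\alpha\in A$ is uniquely a sum of terms $u_x[x]$ with $u_x\in\euO_K^\times$ and distinct $\underline x$. We say that these points \emph{occur} in $\alpha$. The one of least degree is the \emph{leading point}, and $v(\alpha)$ denotes its degree, with $v(0)=\infty$. By \eqref{action},
$$v(\alpha)=v_L(\alpha\cdot\lambda_b)-b=\min_{\xi\in L^\times}\bigl(v_L(\alpha\cdot\xi)-v_L(\xi)\bigr)$$
(compare \cite[Theorem 4.4]{Bo}). In particular $v(\alpha\alpha')\geq v(\alpha)+v(\alpha')$.

A \emph{word of type $x$} is $\pi^{x_0}$ times a product, in any order, of $x_i$ factors $\Psi_i$ for each $i$. Applying \eqref{action} with $t=b$, we see that such a word equals
\begin{equation}\label{word}
\begin{cases}u[x]+E&\text{if $x$ is reduced,}\\E&\text{otherwise,}\end{cases}
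\qquad u\in\euO_K^\times,\quad E\in A^+,\quad v(E)\geq\deg x+\tol.
\end{equation}

The map $\alpha\mapsto\alpha\cdot\lambda_b$ identifies $B=\{\alpha\in A:v(\alpha)\geq-\ell\}$ with $\euP_L^h$. Hence $\euA=\{\alpha:\alpha B\subseteq B\}$. This order lies in $B$ and contains every $\alpha$ with $v(\alpha)\geq0$. Define
\begin{align*}
\BB&=\{x\text{ reduced}:\deg x\geq-\ell\},\\
\WW&=\{x\text{ reduced}:x+y\in\BB\text{ whenever $y\in\BB$ and $x+y$ is reduced}\}.
\end{align*}
A reduced point $x$ lies in $\BB$ exactly when $x_0\geq-d(\underline x)$, and in $\WW$ exactly when $x_0\geq-w(\underline x)$. So $w=d$ if and only if $\WW=\BB$. In this notation, \cite[Theorem 3.1(i)]{BCE} states that
\begin{equation}\label{basis}
\euA=\sum_{x\in\WW}\euO_K[x]\qquad\text{if }\tol\geq\ell.
\end{equation}

The following lemma holds at any precision. Testing freeness by asking whether $B$ is a ring is a device going back to \cite{BF}.

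\begin{lemma}\label{ring}
\begin{itemize}
\item[(i)] If $B$ is a ring, then $w=d$, and $\euP_L^h=\euA\cdot\rho$ for every $\rho\in L$ of valuation $b$.
\item[(ii)] If $\euA$ is local and $\euP_L^h$ is free over $\euA$, then $B$ is a ring.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $x,y\in\BB$ and $x+y$ is reduced, then $\deg(x+y)=v([x][y])\geq-\ell$. So $\WW=\BB$. Also $\euA=B$, and $\rho=u(1-\alpha)\cdot\lambda_b$ with $u\in\euO_K^\times$ and $v(\alpha)>0$. The element $u(1-\alpha)$ is a unit of $\euA$.

(ii) Write $B=\euA\rho$ and $1=\alpha\rho$, with $\rho\in B$ and $\alpha\in\euA$. Since $\ell<N$, we have $\varepsilon(B)=\euO_K$, so $\varepsilon(\alpha)\in\euO_K^\times$. As $\euA$ is local, $\alpha$ is a unit of $\euA$. Hence $B=\euA$.
\end{proof}

\section{Integral $A$-module structure}\label{sec-main}

\subsection{Statement of the main results}

We keep the notation of \S\ref{sec-scaffold}. The algebra $A$ need not be commutative.

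\begin{theorem}\label{main}
Let $L/K$ have an $A$-scaffold of precision $\tol$. Suppose that either
\begin{itemize}
\item[(a)] $\tol>b-h$, or
\item[(b)] $\tol=b-h$, and $p^n-1-\eua(h)$ has at least two nonzero digits in base $p$.
\end{itemize}
Then $\euA$ is a local ring with residue field $\kappa$, and $\euP_L^h$ is free over $\euA$ if and only if $w=d$. When it is free, every element of valuation $b$ is a generator.
\end{theorem}

\begin{remark}
Precision $p^n$ therefore suffices for all ideals at once, in place of the bound $2p^n-1$ of \cite[Remark 3.2]{BCE}. For $h=0$ and $n\geq2$, the condition on digits in (b) always holds.
\end{remark}

For the second result, let $\DD$ be the set of $u\in\bS$ such that $d(u)>d(u-s)+w(s)$ whenever $0\neq s\preceq u$.

\begin{theorem}\label{gens}
If $\tol\geq\max(b-h+1,\,2(b-h)-1)$, then the minimal number of generators of $\euP_L^h$ over $\euA$ is $|\DD|$.
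\end{theorem}

\begin{remark}
For every $\ell\geq3$, the criterion of Theorem \ref{main} can fail with $b-h=\tol=\ell$, and Theorem \ref{gens} can fail with $b-h=\ell$ and $\tol=2\ell-2$. See Examples \ref{ex-free} and \ref{ex-gens}. The remaining assertion of \cite[Theorem 3.6]{BCE} concerns the embedding dimension of $\euA$. There the original bound cannot be lowered in general, by Example \ref{ex-edim}.
\end{remark}

\subsection{Proofs}

In view of \eqref{basis} and Lemma \ref{ring}, the task in Theorem \ref{main} is to show that $\euA$ is local. We shall replace $v$ by a function $\psi$ which is still compatible with products, but is positive on the expected maximal ideal. Lemma \ref{weights} says which modifications of $v$ are compatible with products. We then choose an extremal one, and prove positivity in Proposition \ref{positive}.

Given real weights $\gamma_1,\ldots,\gamma_n$, put
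$$\psi(x)=\deg x+\sum_{i=1}^n\gamma_ix_i.$$
For $\alpha\in A$, let $\psi(\alpha)$ be the least value of $\psi$ at a point occurring in $\alpha$. Then $\psi(\alpha+\alpha')\geq\min(\psi(\alpha),\psi(\alpha'))$, and $\psi-v$ is bounded on $A\setminus\{0\}$. For $i<j$, write $\Psi_i\Psi_j=u_{ij}\Psi_j\Psi_i+E_{ij}$ as in \eqref{word}.

\begin{lemma}\label{weights}
Suppose that $\psi(\Psi_i^p)\geq p\psi(\Psi_i)$ for all $i$, and that $\psi(E_{ij})\geq\psi(\Psi_i)+\psi(\Psi_j)$ for all $i<j$. Then $\psi(\alpha\alpha')\geq\psi(\alpha)+\psi(\alpha')$ for all $\alpha,\alpha'\in A$.
\end{lemma}
\begin{proof}
It suffices to show that $\psi(\Psi)\geq\psi(x)$ for every word $\Psi$ of type $x$. Put the factors of $\Psi$ in order by interchanging neighbours. If the result contains some $\Psi_i^p$, replace that factor by its expansion in monomials. This expresses $\Psi$ as an $\euO_K$-linear combination of $[x]$ (if $x$ is reduced) and of words whose types $x'$ satisfy $\psi(x')\geq\psi(x)$ and $\deg x'>\deg x$. After $k$ rounds of this procedure, $\Psi=\alpha_k+\alpha_k'$ with $\psi(\alpha_k)\geq\psi(x)$ and $v(\alpha_k')\geq\deg x+k$. For large $k$ we also have $\psi(\alpha_k')\geq\psi(x)$.
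\end{proof}

Put $g=\tol/(p-1)$ and $\Gamma=pg/2$, so that $2\Gamma=\tol+g$. Let $\RR_i$ be the set of points $z-p\be_i$ of degree at least $\tol$, where $z$ is reduced and $\underline z\neq0$. Consider the weights in $[g,\Gamma]^n$ for which $\psi\geq0$ on every $\RR_i$. They form a compact set containing $(g,\ldots,g)$. For the rest of this section, fix such weights with $\sum\gamma_i$ maximal.

These weights satisfy the hypotheses of Lemma \ref{weights}. For $\Psi_i^p$ this follows from \eqref{word} and the definition of $\RR_i$. For $E_{ij}\in A^+$ we have
$$\psi(E_{ij})\geq\beta_i+\beta_j+\tol+g=\beta_i+\beta_j+2\Gamma.$$

Let $I=\{i:\gamma_i<\Gamma\}$. Increasing $\gamma_i$ does not decrease $\psi$ on $\RR_j$ for $j\neq i$, and only finitely many points of $\RR_i$ have $\psi$ below a given bound. So maximality provides, for each $i\in I$, a point
$$r^{(i)}\in\RR_i\quad\text{with}\quad\psi(r^{(i)})=0.$$

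The next proof borrows from chip-firing on directed graphs \cite{BL}: adding $r^{(i)}$ to a point is the analogue of firing the vertex $i$.

\begin{proposition}\label{positive}
Under the hypotheses of Theorem \ref{main}, $\psi(x)>0$ for every nonzero $x\in\WW$.
\end{proposition}
\begin{proof}
Suppose that $0\neq x\in\WW$ and $\psi(x)\leq0$. Then $\underline x\neq0$. We shall deduce that
\begin{equation}\label{exception}
\tol=\ell,\text{ and some reduced $y$ of degree $-\ell$ has $y_i\neq0$ for just one $i\geq1$.}
\end{equation}
The reduced point $y$ of degree $-\ell=h-b$ has $\underline y=N-1-\eua(h)$, so \eqref{exception} contradicts both (a) and (b).

If $p=2$, then every $\gamma_i$ equals $\tol$. Thus $0\geq\deg x+\tol\sum_{i\geq1}x_i$, with $\deg x\geq-\ell\geq-\tol$. This gives \eqref{exception} with $y=x$.

Now let $p\geq3$. Let $Y'$ be the set of points $y$ such that $y_1,\ldots,y_n$ are nonnegative and not all zero, $\deg y\geq-\ell$, and $\psi(y)\leq0$. Each $y\in Y'$ satisfies $\sum\gamma_iy_i\leq\ell<2\Gamma$. Hence $Y'$ is finite, and $y_i\leq1$ for all $i\in\{1,\ldots,n\}\setminus I$. Let $Y$ be the set of reduced points in $Y'$, so that $x\in Y$. Put $R=\sum_{i\in I}\bZ r^{(i)}$.

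We claim that, for each $y\in Y$, the class of $y+x$ modulo $R$ meets $Y$. If $y+x$ is reduced, it lies in $Y$ because $x\in\WW$. Otherwise $y_i+x_i\geq p\geq3$ for some $i\geq1$, and this forces $i\in I$. Then $y+x+r^{(i)}$ has degree at least $-2\ell+\tol\geq-\ell$, and so lies in $Y'$. Similarly, any point of $Y'$ which is not reduced has $i$th coordinate at least $p$ for some $i\in I$, and adding $r^{(i)}$ gives a point of $Y'$ of larger degree. Since $Y'$ is finite, we eventually reach $Y$. This proves the claim.

It follows that the class of every positive multiple of $x$ meets the finite set $Y$. So $x$ has finite order modulo $R$, and there is a point
$$y=-\sum_{i\in I}m_ir^{(i)}\in Y,\qquad m_i\in\bZ.$$
Let $J=\{i\in I:m_i<0\}$ and $S_i=\sum_{j\in J}\gamma_jr^{(i)}_j$. Recall that $r^{(i)}_j\geq0$ for $j\neq0,i$. Thus $S_i\geq0$ for $i\notin J$, while for $i\in J$ we have
$$S_i\leq\sum_{j=1}^n\gamma_jr_j^{(i)}=-\deg r^{(i)}<0.$$
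If $J$ were nonempty, we would obtain $\sum_{j\in J}\gamma_jy_j=-\sum m_iS_i<0$, which is impossible. So all $m_i\geq0$, and they are not all zero. Now
$$-\ell\leq\deg y\leq-\tol\sum m_i.$$
Hence $\tol=\ell$, and $y=-r^{(i)}$ has degree $-\ell$, for some $i$. For $j\neq0,i$, the coordinate $y_j=-r_j^{(i)}$ is both nonnegative and nonpositive. This proves \eqref{exception}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\euM$ be the kernel of the surjection $\euA\to\kappa$ induced by $\varepsilon$. By \eqref{basis}, it is spanned by finitely many $[x]$ with $0\neq x\in\WW$. So $\psi$ has a positive lower bound on $\euM$, by Proposition \ref{positive}. By Lemma \ref{weights}, $\euM^k\subseteq\pi\euA$ for large $k$. Therefore $\euA$ is local with maximal ideal $\euM$.

If $\euP_L^h$ is free, then $w=d$ by Lemma \ref{ring}. If $w=d$, then $B=\euA$ by \eqref{basis}, and Lemma \ref{ring}(i) applies.
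\end{proof}

\begin{proof}[Proof of Theorem \ref{gens}]
By Theorem \ref{main} and Nakayama's Lemma, the required number is $\dim_\kappa B/\euM B$. Let $0\neq x\in\WW$ and $y\in\BB$, and let $E$ be the error term of the word $[x][y]$ in \eqref{word}. We claim that $E\in\euM$.

This is clear if $v(E)\geq0$. Otherwise, since $\tol\geq2\ell-1$, we must have $v(E)=-1$ and $\deg x=\deg y=-\ell<0$. Let $z\in\BB$ be the reduced point of degree $-1$. As $x\in\WW$, the point $x+z$ is not reduced. But $x$ is the only point of $\BB$ whose sum with $z$ has degree less than $-\ell$. Hence $z\in\WW$, and again $E\in\euM$.

Consequently $\euM B$ is spanned by the $[x+y]$ with $0\neq x\in\WW$, $y\in\BB$ and $x+y$ reduced; note that this span contains $\euM$, as we may take $y=0$. A basis of $B/\euM B$ is thus given by the points of $\BB$ not of the form $x+y$. Since $\be_0\in\WW$, such a point is $(-d(u);u_1,\ldots,u_n)$ for some $u\in\bS$. This point has the form $x+y$ exactly when $d(u)\leq d(u-s)+w(s)$ for some $0\neq s\preceq u$, that is, when $u\notin\DD$.
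\end{proof}

\section{Applications to Galois extensions}\label{sec-galois}

In this section we prove the following result. In characteristic $0$ we write $e=v_K(p)$.

\begin{theorem}\label{abelian}
Let $L/K$ be an abelian extension of degree $p^n$, with group $G$, which has a Galois scaffold of any precision.
\begin{itemize}
\item[(i)] Let $n\geq2$ and $h=0$. Then $\euO_L$ is free over its associated order if and only if $w=d$. When it is free, every element of valuation $b$ is a generator.
\item[(ii)] For any $n$ and $h$, freeness of $\euP_L^h$ implies $w=d$, except possibly when $K$ has characteristic $0$, $G$ is cyclic and $p^ne-(p-1)b_n\leq p-1$.
\end{itemize}
\end{theorem}

The hypothesis $n\geq2$ in (i) is necessary, by Example \ref{ex-free}.

\subsection{Congruent shift parameters}
In this subsection $A$ is arbitrary, but we assume that $h=0$ and that $b_i\equiv b_n\pmod{p^i}$ for all $i$. Then $\ell=b$ is the least positive residue of $b_n$ modulo $N$, and $\deg x\equiv b\underline x\pmod N$ for every point $x$. Our first result removes the hypothesis on the precision from the first assertion of \cite[Theorem 4.8]{BCE}.

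\begin{proposition}\label{divisor}
If $b\mid p^m-1$ for some $1\leq m\leq n$, then $B$ is a ring, so $\euO_L$ is free over $\euA$.
\end{proposition}
\begin{proof}
Put $a=(p^m-1)/b$. Take $\gamma_i=p^{n-i}/a$ if $n-i<m$, and $\gamma_i=0$ otherwise. For every point $x$,
$$a\psi(x)=a\deg x+\sum_{n-m<i\leq n}x_ip^{n-i}\equiv0\pmod{p^m}.$$
If $z$ occurs in $\Psi_i^p$, then $z-p\be_i$ has positive degree. So $a\psi(z-p\be_i)>-p^m$, and hence $\psi(z-p\be_i)\geq0$. The same holds for $z-\be_i-\be_j$ if $z$ occurs in $E_{ij}$. Thus Lemma \ref{weights} applies.

For reduced $x$, the displayed sum lies between $0$ and $ab=p^m-1$. Together with the congruence, this shows that $\psi(x)\geq0$ if and only if $\deg x\geq-b$. Hence $B=\{\alpha:\psi(\alpha)\geq0\}$ is a ring.
\end{proof}

For $0\leq j<n$, let $\delta_j$ be the least positive residue of $p^jb$ modulo $N$.

\begin{lemma}\label{numerical}
If $w=d$, and $\delta_k<b$ for some $1\leq k<n$, then $b\mid N-1$.
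\end{lemma}
\begin{proof}
Define $s(m)\in\bS$ by $b\,s(m)\equiv-m\pmod N$. Then $s(m)+s(b-m)=N-1$. We first show that
\begin{equation}\label{digit}
\text{the digit of $p^j$ in $s(m)$ is $0$ for }0\leq m\leq b-\delta_j.
\end{equation}
Suppose not, and let $x,y\in\BB$ have degrees $-m-\delta_j$ and $m-b$. Then $\underline x=s(m)-p^j$ and $\underline y=N-1-s(m)$. So $x+y$ is reduced of degree $-b-\delta_j$, contrary to $\WW=\BB$.

It follows that $b<2\delta_j$ for all $j$, since otherwise \eqref{digit} would apply to both $m=\delta_j$ and $m=b-\delta_j$.

Now put $a=s(1)$ and $c=b-\delta_k$, so that $s(c)=p^k-1$. By \eqref{digit}, the residues of $a,2a,\ldots,ca$ modulo $p^{k+1}$ are all less than $p^k$. If $a_0$ is the first of them, they are therefore $a_0,2a_0,\ldots,ca_0$. Thus $ca_0=p^k-1\equiv ca\pmod N$, whence $a=a_0$. Since $c<p^k$ and $c\equiv b\pmod{p^k}$, we have $\delta_{n-k}=p^{n-k}c$. So
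$$ab<2a\delta_{n-k}=2N-2p^{n-k}.$$
As $ab\equiv-1\pmod N$, this gives $ab=N-1$.
\end{proof}

\subsection{Comultiplication and sufficiency}
Now let $L/K$ be Galois with group $G$, and let $A=K[G]$, with comultiplication $\Delta(\sigma)=\sigma\otimes\sigma$. On $A\otimes A$ put
$$v\Bigl(\sum g_{st}\Psi^{(s)}\otimes\Psi^{(t)}\Bigr)=\min\bigl(v_L(g_{st})+\eub(s)+\eub(t)\bigr).$$
Again $v(\alpha\alpha')\geq v(\alpha)+v(\alpha')$.

\begin{lemma}\label{hopf}
For any $K[G]$-scaffold and any nonzero $\alpha\in A$:
\begin{itemize}
\item[(i)] $v(\Delta\alpha)\geq v(\alpha)$;
\item[(ii)] if $v(\Delta\alpha-\alpha\otimes1-1\otimes\alpha)>v(\alpha)$, then $v(\alpha)\equiv b_n\pmod N$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\Delta\alpha=\sum g_{st}\Psi^{(s)}\otimes\Psi^{(t)}$. Among the pairs attaining the minimum $v(\Delta\alpha)$, choose $(s',t')$ minimal for $\preceq$ in both entries. Choose $j,k$ with $\eua(j)=s'$ and $\eua(k)=t'$. In
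$$\alpha\cdot(\lambda_j\lambda_k)=\sum g_{st}(\Psi^{(s)}\cdot\lambda_j)(\Psi^{(t)}\cdot\lambda_k),$$
the term for $(s',t')$ has valuation $j+k+v(\Delta\alpha)$. By \eqref{action}, all other terms have larger valuation. Hence $v(\alpha)\leq v(\Delta\alpha)$.

(ii) Let $x$ be the leading point of $\alpha$. By \eqref{action}, the equality $v_L(\alpha\cdot\pi_L^j)=j+v(\alpha)$ holds exactly when $\underline x\preceq\eua(j)$. The hypothesis gives, by induction on $j\geq1$,
$$\alpha\cdot\pi_L^j\equiv j\pi_L^{j-1}(\alpha\cdot\pi_L)\pmod{\euP_L^{j+v(\alpha)+1}}.$$
Since the equality holds for some $j\geq1$, it holds exactly when $p\nmid j$, that is, when $1\preceq\eua(j)$. So $\underline x=1$.
\end{proof}

For $1\neq\sigma\in G$, the number $v(\sigma-1)>0$ is the ramification break of $\sigma$, and (ii) applies to $\sigma-1$. We recover the known fact \cite{Bo,Ke} that
\begin{equation}\label{breaks}
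\text{all lower ramification breaks are congruent to $b_n$ modulo $N$.}
\end{equation}

From now until the end of the proof of Theorem \ref{abelian}, $G$ is abelian and the scaffold is a Galois scaffold. Put $c_i=v(\Psi_i^p)-p\beta_i$, so that $1\leq c_i\leq\infty$. For a fixed $i$, since $\varepsilon(\Psi_i)=0$, we may write
\begin{equation}\label{delta}
\Delta\Psi_i=\Psi_i\otimes1+1\otimes\Psi_i+\sum_{s,t\neq0}g_{st}\Psi^{(s)}\otimes\Psi^{(t)}.
\end{equation}
By Lemma \ref{hopf}(i), $\eta_{st}:=v_L(g_{st})+\eub(s)+\eub(t)-\beta_i\geq0$.

\begin{lemma}\label{power}
Suppose that $c_i<N$, and that $c_i<p\eta_{st}+\sum_j(s_j+t_j)c_j$ whenever $g_{st}\neq0$, where $0\cdot\infty=0$. Then $c_i\equiv b_n(1-p^{n-i+1})\pmod N$.
\end{lemma}
\begin{proof}
Raise \eqref{delta} to the power $p$. The mixed terms are divisible by $p$, so have $v\geq p\beta_i+N$. The $p$th power of the term indexed by $(s,t)$ has
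$$v\geq p\beta_i+p\eta_{st}+\sum_j(s_j+t_j)c_j.$$
Thus Lemma \ref{hopf}(ii) applies to $\Psi_i^p$, and $p\beta_i+c_i\equiv b_n\pmod N$. Now use \eqref{breaks}.
\end{proof}

\begin{proposition}\label{sufficient}
If $h=0$ and $w=d$, then $B$ is a ring.
\end{proposition}
\begin{proof}
Choose $i$ with $c_i$ minimal. Suppose first that $c_i\geq b$, and let $x,y\in\BB$. If $x+y$ is reduced, then $[x][y]=[x+y]\in B$. Otherwise $[x][y]$ has a factor $\Psi_j^p$, so $v([x][y])\geq-2b+c_j\geq-b$.

Suppose instead that $c_i<b$. Lemma \ref{power} applies, because $\sum_j(s_j+t_j)\geq2$. With $k=n-i+1$ it gives $p^kb\equiv b-c_i\pmod N$. Hence $k<n$ and $\delta_k<b$. By Lemma \ref{numerical}, $b\mid N-1$, and Proposition \ref{divisor} completes the proof.
\end{proof}

\subsection{Idempotents and necessity}
The decomposability of ideals in abelian $p$-extensions of $p$-adic fields was determined by Vostokov \cite{Vo}. The next proposition is a statement of that kind, for which a scaffold allows a direct proof.

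We use the following standard facts about a totally ramified Galois extension $E/F$ in characteristic $0$ with perfect residue field; see \cite[Chapters III, IV]{Se} and, for the last, \cite[Proposition 4.3]{Fo}.
\begin{itemize}
\item[(R1)] If an element of $F[\Gal(E/F)]$ preserves a fractional ideal $\euP$ of $E$, its coefficients lie in $\euD_{E/F}^{-1}$. Indeed, it is a sum of maps $z\mapsto x\,\mathrm{Tr}(yz)$ with $x\in\euP$ and $y\in\euP^{-1}\euD_{E/F}^{-1}$.
\item[(R2)] If $E/F$ has degree $p$ and break $t$, then $v_E(\euD_{E/F})=(p-1)(t+1)$. If moreover $p\nmid t$, then $(p-1)t<pv_F(p)$.
\item[(R3)] If $E/F$ is cyclic of degree $p^2$, with upper breaks $u_1<u_2$ and $(p-1)u_1\geq v_F(p)$, then $u_2=u_1+v_F(p)$.
\end{itemize}

\begin{proposition}\label{idempotent}
If the associated order $\euA$ of some $\euP_L^h$ is not local, then $K$ has characteristic $0$, $G$ is cyclic, and $1\leq Ne-(p-1)b_n\leq p-1$.
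\end{proposition}
\begin{proof}
The commutative order $\euA$ is a product of local rings. Let $f\neq1$ be its primitive idempotent with $\varepsilon(f)=1$. In characteristic $p$ the algebra $K[G]$ is local, so $K$ has characteristic $0$.

For positive $k$ prime to $p$, the automorphism of $A$ induced by $\sigma\mapsto\sigma^k$ is an iterated comultiplication followed by multiplication. By Lemma \ref{hopf}(i) it does not decrease $v$. Having finite order, it preserves $v$. So it preserves $B$ and $\euA$, and fixes $f$. The set of characters vanishing on $f$ is therefore stable under $\chi\mapsto\chi^k$, which means that $f\in\bQ[G]$.

For $H\subset G$ and $\sigma\notin H$, the break of $\sigma H$ in $L^H/K$ is the mean of the breaks of the elements of $\sigma H$ \cite[IV, Proposition 3]{Se}. By \eqref{breaks}, every extension of degree $p$ between $K$ and $L$ thus has break prime to $p$.

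Suppose that $G$ is not cyclic. Choose $K\subseteq F\subset E\subseteq L$, with $[E:F]$ minimal, such that $J=\Gal(E/F)$ is not cyclic and some idempotent $f'\neq0,1$ of $\bQ[J]$ preserves a fractional ideal of $E$. We may assume that $f'$ has augmentation $1$. Let $\chi$ be any character with $\chi(f')=0$, and let $H=\ker\chi$. As $J/H$ is cyclic and $J$ is not, some subgroup $J'$ of index $p$ does not contain $H$. Then $J/(H\cap J')$ is not cyclic, and the image of $f'$ in its group algebra is nontrivial. By minimality $H\cap J'=1$, so $J\cong J/H\times C_p$. Hence $\chi^p$ generates the group $\hat J^p$ of $p$th powers of characters, and all of $\chi\hat J^p$ vanishes on $f'$. It follows that $f'$ is supported on the elements of order dividing $p$. By minimality again, $J\cong C_p\times C_p$.

Put $e'=v_F(p)$. By (R2), the upper breaks $u_1\leq u_2$ of $E/F$ satisfy $(p-1)u_i\leq pe'-1$. Therefore
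$$v_E(\euD_{E/F})=(p-1)(u_1+pu_2)+p^2-1<2p^2e'.$$
The coefficient of the identity in $f'$ is $1-k(p-1)/p^2$, where $1\leq k\leq p+1$ counts the subgroups of order $p$ in $\hat J$ whose generators vanish on $f'$. By (R1) we must have $k=p$. Then $f'=p^{-1}\sum_{\sigma\in H}\sigma$ for some $H$ of order $p$. But the lower breaks of $E/F$ are at most $pu_2$, so
$$v_E(\euD_{E/E^H})\leq(p-1)(pu_2+1)<p^2e'.$$
This contradicts (R1). Hence $G$ is cyclic.

Let $K_i$ be the subfield of degree $p^i$ over $K$, let $t_i$ be the break of $K_i/K_{i-1}$, and put $a_i=p^ie-(p-1)t_i\geq1$. Take the least $i$ for which the image of $f$ in $\bQ[\Gal(K_i/K)]$ is not $1$. This image is $p^{-1}\mathrm{Tr}_{K_i/K_{i-1}}$, so $a_i\leq p-1$ by (R1) and (R2). Then $(p-1)t_i\geq p^{i-1}e$. If $i<n$, (R3) gives $t_{i+1}=t_i+p^ie$, that is, $a_{i+1}=a_i$. By induction $a_n\leq p-1$, and $t_n=b_n$.
\end{proof}

It remains to treat cyclic extensions with almost maximal ramification. These were studied by F.~Bertrandias \cite{Be}; we give a self-contained argument for the case we need.

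\begin{proposition}\label{amr}
Let $K$ have characteristic $0$, let $G$ be cyclic with $n\geq2$, and suppose that $a=Ne-(p-1)b_n$ satisfies $1\leq a\leq p-1$. If $\euO_L$ is free over its associated order, then $a\mid p-1$.
\end{proposition}
\begin{proof}
Take $h=0$. Assume that $\euO_L$ is free but $a\nmid p-1$, so that $p\geq5$. Write $\gamma=a/(p-1)=a'/q$ in lowest terms, where $2\leq a'<q$. From $(p-1)b\equiv-a\pmod N$ we get $b=\gamma(N-1)$.

\emph{Step 1: the weights.}
Let $\tau\in G$ have order $p$, and let $\omega$ be the Teichm\"uller character. Following Tate and Oort \cite{TO}, put $\theta=\sum_{j=1}^{p-1}\omega(j)^{-1}\tau^j$. This is $\tau-1$ times a unit of $\bZ_p[\tau]$. Its values at the nontrivial characters of $\langle\tau\rangle$ differ by $(p-1)$th roots of unity, so $\theta^p=\varpi\theta$ with $\varpi\in p\bZ_p^\times$. Since $v(\theta)=b_n$, we may replace $\Psi_n$ by $\theta$ and still have a scaffold of precision $1$.

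Take the weights $\gamma_i=\gamma p^{n-i}$. As $b+\gamma=\gamma N$, we have
\begin{equation}\label{psi-cong}
\psi(x)=\deg x+\gamma\underline x\equiv\gamma N\underline x\pmod N.
\end{equation}
The values of $\psi$ are thus multiples of $N/q$, and $N/q>\gamma p^{n-1}$. Hence
\begin{equation}\label{gap}
\psi(x)\geq-\gamma p^{n-1}\quad\Longrightarrow\quad\psi(x)\geq0.
\end{equation}

We claim that $c_i\geq ap^{n-i}$ for all $i$. If not, choose a failing index $i$ with $c_i$ minimal, and consider a nonzero term of the sum in \eqref{delta}. If $s_j+t_j>0$ for some failing $j$, then $\sum(s_j+t_j)c_j>c_i$. Otherwise, \eqref{gap} gives $\eta_{st}+\gamma(s+t-p^{n-i})\geq0$, and so
$$p\eta_{st}+\sum_j(s_j+t_j)c_j\geq(p-1)\eta_{st}+a(s+t)\geq ap^{n-i}>c_i.$$
Lemma \ref{power} now yields $c_i\equiv\gamma(p^{n-i+1}-1)\pmod N$. The right side is an integer in $[ap^{n-i},N)$, which is a contradiction.

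By the claim, $\psi(z-p\be_i)\geq-\gamma p^{n-i}$ for every $z$ occurring in $\Psi_i^p$. So Lemma \ref{weights} applies, by \eqref{gap}. Applying it to powers of $\alpha$, we find that $v_L(\chi(\alpha))\geq\psi(\alpha)$ for all $\alpha\in A$ and all characters $\chi$ of $G$. Here $v_L$ is extended to an algebraic closure.

\emph{Step 2: a generator.}
For a reduced point $x$, put $m=\underline x+1$ and $y=a'+q\psi(x)/N$. By \eqref{psi-cong}, the reduced points correspond to the pairs of integers $(m,y)$ with $1\leq m\leq N$ and $a'm\equiv y\pmod q$. We have $q(\deg x+b)=yN-a'm$, so
$$x\in\BB\quad\Longleftrightarrow\quad a'm\leq yN.$$
In particular $y\geq1$ on $\BB$. Since $n\geq2$, the value $y=1$ is attained on $\BB$ with some $m<q$. Thus the minimum of $\psi$ on $B$ is attained at a monomial $\rho_0$ in $\pi$ and $\theta$.

Let $\bar A=A/(\theta^{p-1}-\varpi)$, and let $\bar B$, $\bar\euA$ be the images of $B$, $\euA$. The $\Psi^{(s)}$ with $s_n\leq p-2$ form a basis of $\bar A$. As $v_L(\varpi)>(p-1)b_n$, the lattice $\bar B$ is spanned by the $[x]$ with $x\in\BB$ and $x_n\leq p-2$.

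Write $B=\euA\rho$ and $\rho_0=\alpha\rho$ with $\alpha\in\euA$. Each character $\chi$ of $\bar A$ satisfies $v_L(\chi(\theta))=Ne/(p-1)=\psi(\theta)$, so
$$v_L(\chi(\rho_0))=\psi(\rho_0)\leq\psi(\rho)\leq v_L(\chi(\rho)).$$
Hence every $\chi(\alpha)$ is a unit, and $\alpha$ is a unit in $\bar\euA$. Thus $\bar B=\bar\euA\rho_0$, and $\rho_0^{-1}\bar B\bar B\subseteq\bar B$.

For $0\leq k<p$, call $(k,y)$ \emph{allowed} if there is an $m$ with
$$kp^{n-1}<m<kp^{n-1}+p,\qquad a'm\equiv y\pmod q,\qquad a'm\leq yN.$$
This says that $B$ contains a monomial $\pi^j\theta^l\Psi_1^k$ with $l\leq p-2$ and the given $y$. Replacing $\theta^{p-1}$ by $\varpi$ does not change $\psi$. So the inclusion just proved gives
\begin{equation}\label{closure}
(k,y),(k',y')\text{ allowed},\ k+k'<p\ \Longrightarrow\ (k+k',y+y'-1)\text{ allowed}.
\end{equation}

\emph{Step 3: the contradiction.}
As $a'\geq2$, the pair $(p-1,1)$ is not allowed. By \eqref{closure}, neither is $(1,1)$. Hence $a'(p^{n-1}+q)>N$. This is false if $n\geq3$, because $a'\leq p-2$. It is also false if $n=2$ and $q\leq(p-1)/2$. So $n=2$, $q=p-1$ and $a'=a$.

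Define $0<u,u'<a$ by $(p-1)u\equiv p^2$ and $(p-1)u'\equiv-p\pmod a$. Both are prime to $a$. For $1\leq y<a$, let $r,r'$ be the least positive residues of $yu,yu'$ modulo $a$. The largest $m$ with $am\equiv y\pmod{p-1}$ and $am\leq yp^2$ is
$$\frac{yp^2-(p-1)r}{a}=pF(y)+\frac{r+pr'}{a},\qquad\text{where }F(y)=\frac{yp-r-r'}{a}.$$
Here $F(y)$ is an integer, and $(r+pr')/a$ is an integer between $1$ and $p-1$. So $(k,y)$ is allowed exactly when $k\leq F(y)$. In particular $F(1)=0$, that is, $u+u'=p$. Hence
$$F(y)=\lfloor yu/a\rfloor+\lfloor yu'/a\rfloor\leq p-2.$$
Now \eqref{closure} gives $F(y+y'-1)\geq F(y)+F(y')$ whenever $y,y'\geq1$ and $y+y'\leq a$. This contradicts Lemma \ref{floors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Part (ii) follows from Proposition \ref{idempotent} and Lemma \ref{ring}. In (i), sufficiency and the assertion on generators follow from Proposition \ref{sufficient} and Lemma \ref{ring}(i). Conversely, let $\euO_L$ be free. If $\euA$ is local, then $w=d$ by Lemma \ref{ring}. If not, Propositions \ref{idempotent} and \ref{amr} give $b=a(N-1)/(p-1)$ with $a\mid p-1$. Then $b\mid N-1$, so $w=d$ by Proposition \ref{divisor} and Lemma \ref{ring}(i).
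\end{proof}

\begin{remark}
For nonabelian $G$, two parts of this argument survive at any precision. Proposition \ref{divisor} applies, by \eqref{breaks}. Also, in characteristic $p$ every order in $K[G]$ is local, so freeness of any ideal implies $w=d$.
\end{remark}

\subsection{Miyata's extensions}
Let $K$ be a $p$-adic field containing the $N$th roots of unity, and let $L=K(\xi)$, where $\xi^N\in K$ and $t=v_K(\xi^N-1)$ is prime to $p$, with $0<t<pe/(p-1)$. Miyata \cite{Mi} gave a criterion for $\euO_L$ to be free, which is equivalent to $w=d$ \cite[Lemma 2.4]{BE1}. It is asked in \cite[\S4.3]{BCE} whether these extensions have scaffolds precise enough to explain his result. By Theorem \ref{abelian}, any Galois scaffold will do when $n\geq2$, and one is easily found.

Put $X=\xi-1$, so that $v_L(X)=t$. Let $\Psi_i\in K[G]$ act on $\xi^j$ as multiplication by $\binom{j}{p^{n-i}}$, for $j\in\bS$. Then
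$$\Psi_i\cdot X^k=\binom{k}{p^{n-i}}\xi^{p^{n-i}}X^{k-p^{n-i}}\qquad(k\in\bS).$$
By Lucas's Theorem, the $\Psi_i$ and the $\pi^jX^k$ form a scaffold of precision $1$ with all shift parameters $-t$. By \eqref{breaks}, multiplying the $\Psi_i$ by powers of $\pi$ turns it into a Galois scaffold. Thus Miyata's theorem for $n\geq2$ is a case of Theorem \ref{abelian}.

\section{Sharpness of the bounds}\label{sec-sharp}

\begin{example}[Necessity fails at precision $\ell$]\label{ex-free}
Let $\ell\geq3$, and let $p>\ell$ be a prime with $p\equiv-1\pmod\ell$. Take a $p$-adic field $K$ with $e=\ell$, and a cyclic extension $L/K$ of degree $p$ with break $\ell$. This has a Galois scaffold of precision $pe-(p-1)\ell=\ell$ \cite[Example 2.8]{BCE}. For $h=0$ we have $b=\ell\nmid p-1$, so $w\neq d$ \cite[Example 3.3]{BCE}.

By \cite{BBF}, if the break $t$ satisfies $pe/(p-1)-1\leq t<pe/(p-1)$, then $\euO_L$ is free exactly when $t/p=[a_0;a_1,\ldots,a_k]$ with $k\leq4$. Here $\ell/p=[0;\lfloor p/\ell\rfloor,1,\ell-1]$, so $\euO_L$ is free.
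\end{example}

The other examples come from one construction. Choose shift parameters, an index $k$, and a reduced point $z$ with $z_k=0$, $\underline z\neq0$ and $\tol:=\deg z-p\beta_k\geq1$. Let $A$ be the commutative local algebra with generators $\Psi_i$ and relations
$$\Psi_k^p=[z],\qquad\Psi_i^p=0\quad(i\neq k).$$
Take any totally ramified $L/K$ of degree $N$, and put $\lambda_{jN+r}=\pi^j\pi_L^r$ for $r\in\bS$. Make $L$ an $A$-module through the $K$-linear bijection $[x]\mapsto\lambda_{b+\deg x}$. The element $1\in L$ corresponds to a multiple of $\Psi^{(N-1)}$, which every $\Psi_i$ annihilates. We obtain an $A$-scaffold of precision $\tol$, in which $[x][y]=[x+y]$ whenever $x+y$ is reduced.

\begin{example}[Sufficiency fails at precision $\ell-1$]
Let $n\geq2$, all $b_i=1$, and $\ell=p^{n-1}$. Every point of $\BB$ of negative degree has $x_1=p-1$, so no sum of two such points is reduced. Hence $w=d$. The relation $\Psi_1^p=\pi(\Psi_2\cdots\Psi_n)^{p-1}$ gives $\tol=\ell-1$. The element $\pi^{-1}\Psi_1^{p-1}$ lies in $B$, but its square has $v=-\ell-1$. Since $\euA$ is local, $\euP_L^h$ is not free, by Lemma \ref{ring}(ii).
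\end{example}

\begin{example}[The count of generators fails at precision $2\ell-2$]\label{ex-gens}
Let $\ell\geq3$ and $n=2$. Choose a prime $p=(\ell-1)\eta-1>\ell(\ell+1)$ with $\eta\in\bZ$, and put $c=\lfloor p/\ell\rfloor$. Then $\ell c<p<(\ell+1)c$. Choose shift parameters with
$$2cb_1\equiv1\pmod p,\qquad cb_2\equiv1+\eta pb_1\pmod{p^2}.$$
Then $(m\eta-2)\beta_1+(p-mc)\beta_2\equiv-m\pmod{p^2}$. So the reduced point $x^{(m)}$ of degree $-m$ has last two coordinates
$$(m\eta-2,\ p-mc)\quad\text{for }1\leq m<\ell,\qquad(\eta-1,\ p-\ell c)\quad\text{for }m=\ell.$$

The point $x^{(1)}+x^{(\ell)}$ is reduced, so $x^{(1)}\notin\WW$. Also $x^{(m)}_1>x^{(1)}_1$ for $2\leq m\leq\ell$. Since one of two points with sum $x^{(1)}$ must have negative degree, $x^{(1)}$ is not of the form $x+y$ with $0\neq x\in\WW$ and $y\in\BB$. It is therefore one of the points counted by $\DD$.

Take $k=1$ and $z=x^{(1)}-x^{(\ell-1)}-x^{(\ell)}+p\be_1$. Then $z_1=0$ and $0<z_2=(2\ell-2)c-p<p$, and $\tol=2\ell-2$. In the resulting algebra, $[x^{(\ell-1)}][x^{(\ell)}]=[x^{(1)}]$. Moreover $x^{(\ell-1)}\in\WW$, because $x_1^{(\ell-1)}=p-1$ and every $x_1^{(m)}$ is positive. So $[x^{(1)}]\in\euM B$, and $\euP_L^h$ needs fewer than $|\DD|$ generators.
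\end{example}

\begin{example}[Embedding dimension]\label{ex-edim}
For $\tol\geq N+\ell$, \cite[Theorem 3.6]{BCE} gives $\dim_\kappa\euM/\euM^2=|\EE|$. In our notation, $|\EE|$ is the number of nonzero points of $\WW$ which are not sums of two such points. Take $p=2$, $n\geq2$, all $b_i=-1$, and $\ell=1$. Then $\WW=\BB$, and $z=\be_0+\be_{n-1}$ is among the points counted. The relation $\Psi_n^2=[z]$ gives a scaffold of precision $N=N+\ell-1$ with $[z]\in\euM^2$. So the embedding dimension is less than $|\EE|$.
\end{example}

\appendix

\section{A lemma on integer parts}

\begin{lemma}\label{floors}
Let $a<p$, and let $0<u,u'<a$ be prime to $a$, with $u+u'=p$. Put $F(y)=\lfloor yu/a\rfloor+\lfloor yu'/a\rfloor$. Then $F(y+y'-1)<F(y)+F(y')$ for some $y,y'\geq1$ with $y+y'\leq a$.
\end{lemma}
\begin{proof}
Suppose not. Since $F(a-1)-F(1)=p-2>a-2$, there is a $z$ with $1\leq z\leq a-2$ such that both summands of $F$ increase from $z$ to $z+1$. Thus
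$$zu=a\lfloor(z+1)u/a\rfloor-\eta\quad\text{with }0<\eta<u,$$
and similarly for $u'$. Both summands also increase at $z^*=a-1-z$, where $\eta$ is replaced by $\eta^*=u-\eta$.

For $1\leq y\leq z^*$ we have
$$\left\lfloor\frac{(y+z)u}{a}\right\rfloor=\left\lfloor\frac{(z+1)u}{a}\right\rfloor+\left\lfloor\frac{yu-\eta}{a}\right\rfloor\leq\left\lfloor\frac{(z+1)u}{a}\right\rfloor+\left\lfloor\frac{yu}{a}\right\rfloor,$$
and similarly for $u'$. Our supposition, with $y'=z+1$, forces equality. So the residue of $yu$ modulo $a$ is at least $\eta$ for $1\leq y\leq z^*$.

For $0<j<a$, define $0<z_j<a$ by $z_ju\equiv-j\pmod a$. Then $z_\eta=z$ and $z_{\eta^*}=z^*$. For $j<\eta$, the residue of $(a-z_j)u$ is $j$, so $a-z_j>z^*$. Thus $z_j\leq z$ for $j\leq\eta$, and by symmetry $z_j\leq z^*$ for $j\leq\eta^*$. Hence $z_j+z_1\leq z+z^*<a$ for $j\leq\max(\eta,\eta^*)$, and so $z_j=jz_1$ in this range. We conclude that $a-1=z+z^*=uz_1$.

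So $u$ divides $a-1$, and likewise $u'$ does. As $u+u'>a-1$, one of them, say $u'$, equals $a-1$. Then $u$ divides $u+u'=p$. This is impossible, since $1<u=p-a+1<p$.
\end{proof}

\end{document}
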